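# Convergence analysis of the block Gibbs sampler for Bayesian Gaussian graphical models with shrinkage priors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Posteriors for a precision matrix under the graphical lasso, the graphical horseshoe and related priors are usually explored with a block Gibbs sampler that updates one column at a time. We determine when this sampler is geometrically ergodic. Under a mild tail condition on the shrinkage scales, which requires no truncation, it is geometrically ergodic if the diagonal entries have exponential priors with a fixed rate or if the sample covariance matrix is nonsingular. For heavy-tailed scales, one of these two conditions is also necessary. In particular, the graphical horseshoe sampler is geometrically ergodic if and only if the sample covariance matrix is nonsingular, so it never is when there are more variables than observations. For the graphical lasso with a fixed penalty, we also obtain a polynomial bound on the mixing time that holds for all data.

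## 1. Introduction

In the Gaussian graphical model, the rows of an $n\times p$ data matrix $Y$ are i.i.d. $\mathrm N_p(0,\Omega^{-1})$, where $n\ge1$ and $p\ge2$. Zeros in the precision matrix $\Omega=(\omega_{ij})$ represent conditional independence. Put $S=Y^TY$, and assume throughout that every $s_{jj}$ is positive. Let $\mathcal E$ be the set of pairs $e=(i,j)$ with $i<j$.

A common Bayesian approach gives each off-diagonal entry $\omega_e$ a centered normal prior with variance $t_e=\tau\lambda_e$. The global scale $\tau$ has law $q_0$, and the local scales $\lambda_e$ have law $q_1$, both probability measures on $(0,\infty)$. Each diagonal entry receives the factor $e^{-\rho\omega_{jj}/2}$ with $\rho\ge0$, and the joint prior is restricted to $\Omega\succ0$. Write $A=S+\rho I$, and let $\phi(\cdot\,;t)$ be the $\mathrm N(0,t)$ density. The posterior $\pi$ is proportional to

$$
|\Omega|^{n/2}e^{-\operatorname{tr}(A\Omega)/2}\prod_{e}\phi(\omega_e;\tau\lambda_e)\,1\{\Omega\succ0\}\,d\Omega\;q_0(d\tau)\prod_e q_1(d\lambda_e).\tag{1}
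$$

The main examples are as follows.

- The *graphical lasso* of Wang (2012) has penalty $\rho>0$, $\tau=1$, and exponential $\lambda_e$ with rate $\rho^2/2$. In the *adaptive* version, each off-diagonal entry has its own gamma distributed penalty. Wang also considers a gamma hyperprior on the common penalty $\rho$.
- The *spike-and-slab* prior of Wang (2015) has $\rho>0$, $\tau=1$, and a two-point law $q_1$.
- The *graphical horseshoe* of Li, Craig and Bhadra (2019) has $\rho=0$, with $\sqrt\tau$ and $\sqrt{\lambda_e}$ standard half-Cauchy. This prior is improper.

All of these posteriors are explored with Wang's (2012) sampler, which redraws the columns of $\Omega$ in turn and also redraws the scales.

Let $P$ be the transition kernel of one sweep. We call the chain *geometrically ergodic* if the posterior is proper and there are $\varrho<1$ and a measurable function $M$, finite $\pi$-almost everywhere, such that

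$$
\|P^m(z,\cdot)-\pi\|_{\rm TV}\le M(z)\varrho^m,\qquad m=1,2,\dots
$$

This property is the usual justification for the central limit theorems (CLTs) behind Monte Carlo standard errors. Our main result is Theorem 1 in Section 3. For the samplers listed above, our results give the following.

**Corollary 1.**

(a) *The samplers for the graphical lasso with fixed penalty, the adaptive graphical lasso and the spike-and-slab prior are geometrically ergodic for all $n$, $p$ and $S$.*

(b) *The graphical horseshoe sampler is geometrically ergodic if and only if $S$ is nonsingular. If $\rho=0$ is replaced by any $\rho>0$, it is geometrically ergodic for all $S$.*

(c) *The sampler for the graphical lasso with a gamma hyperprior on the penalty is geometrically ergodic if and only if $S$ is nonsingular.*

Under the model, $S$ is almost surely nonsingular when $n\ge p$, and it is always singular when $n<p$. The failures in (b) and (c) are not merely failures of posterior propriety. The prior in (c) is proper, and Section 4 gives a range of $p>n$ in which the posterior in (b) is proper.

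To our knowledge, no convergence rate has previously been established for these samplers. The closest work concerns shrinkage priors in linear regression. Khare and Hobert (2013) proved geometric ergodicity for the Bayesian lasso, and Lee and Zhang (2024) gave polynomial mixing bounds for it. For the horseshoe, Johndrow, Orenstein and Bhattacharya (2020) truncate the scales. Bhattacharya, Khare and Pal (2022) require the global scale to be truncated below or to have a high negative moment, and Hamura (2025) weakens that requirement.

In regression, the coefficients are drawn in one Gaussian block given the scales. Here only one column can be drawn at a time, and positive definiteness couples the columns. The general bounds of Ascolani, Lavenant and Zanella (2024) assume a strongly convex potential whose nonseparable part is smooth. They do not apply, because the Hessian of $-\log|\Omega|$ is unbounded at the boundary of the cone and vanishes at infinity.

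One step of our proof parallels the analysis of linear mixed models by Román and Hobert (2012). Their drift function adds positive and negative powers of variance components, whose conditional moments are explicit, and their bounds on the Gaussian update hold for all values of those components. We build a drift function of this kind for each column, with constants that do not depend on the scales. The problem then reduces to one about the marginal law of the scales.

Section 2 defines the sampler, and Section 3 proves the main result. Section 4 applies it to the graphical horseshoe. Section 5 treats the graphical lasso, including the polynomial bound, and Section 6 discusses what remains open. Some general inequalities are collected in the Appendix.

## 2. The Gibbs sampler

Given $t=(t_e)$, the law $\pi_t$ of $\Omega$ has density proportional to $|\Omega|^{n/2}e^{-U(\Omega)/2}$ on the positive definite cone, where

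$$
U(\Omega)=\operatorname{tr}(A\Omega)+\sum_e\omega_e^2/t_e .
$$

Let $\Omega_{-j}$ be $\Omega$ without row and column $j$. Let $\beta_j$ and $a_j$ be the off-diagonal parts of column $j$ of $\Omega$ and $A$. Put $t_{ji}=t_{ij}$, and define

$$
\gamma_j=\omega_{jj}-\beta_j^T\Omega_{-j}^{-1}\beta_j=\frac1{(\Omega^{-1})_{jj}},\qquad
Q_j=a_{jj}\Omega_{-j}^{-1}+\operatorname{diag}(t_{ij}^{-1}:i\ne j).
$$

Then $|\Omega|=\gamma_j|\Omega_{-j}|$. Completing the square shows that $U$ is the sum of a function of $\Omega_{-j}$ and

$$
\Delta_j=a_{jj}\gamma_j+(\beta_j+Q_j^{-1}a_j)^TQ_j(\beta_j+Q_j^{-1}a_j).
$$

Thus $\Delta_j$ is the excess of $U$ over its infimum with $\Omega_{-j}$ held fixed. The update of column $j$ draws, independently,

$$
a_{jj}\gamma_j\sim\chi^2_{n+2},\qquad \beta_j\sim \mathrm N_{p-1}(-Q_j^{-1}a_j,\;Q_j^{-1}).\tag{2}
$$

After this update $\Delta_j\sim\chi^2_d$, where $d=n+p+1$.

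Write $x=(x_i)_{i\in\mathcal I}$ for the scales, where $\mathcal I=\{0\}\cup\mathcal E$, $x_0=\tau$ and $x_e=\lambda_e$. Implementations often attach an auxiliary variable $\xi_i$ to $x_i$. To allow for this, we multiply (1) by $\prod_i\kappa_i(\xi_i\mid x_i)$, where each $\kappa_i$ is a strictly positive conditional density, and we keep the name $\pi$. An absent auxiliary variable is treated as a constant.

A *sweep* is a fixed finite sequence of draws from full conditionals of $\pi$, in any order. Each column is updated once. The remaining steps update blocks of scales and auxiliary variables, and each $x_i$ and each $\xi_i$ belongs to at least one block.

The conditional law of such a block may be undefined on a null set, for example when some $\omega_e=0$. On that set we draw from any fixed law that is absolutely continuous with respect to the prior of the block. Every coordinate is redrawn from a density during a sweep, so

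$$
P(z,\cdot)\ll\pi\quad\text{for every state }z.\tag{3}
$$

When $\pi$ is proper, each update acts on $L^2(\pi)$ as a conditional expectation, and hence as an orthogonal projection. We write $P_j$, $P_{x_i}$ and $P_{\xi_i}$ for the updates of column $j$, of $x_i$ alone and of $\xi_i$ alone. The norm of $P$ on mean-zero functions in $L^2(\pi)$ is denoted by $\|P\|_0$.

## 3. The main result

We impose two conditions on the scales.

**(C1)** There is a $K>1$ such that, under the prior, for every $i$ and all $u\ge K$,
$$\Pr(x_i>Ku)\le\tfrac12\Pr(x_i>u),\qquad \Pr(x_i^{-1}>Ku)\le\tfrac12\Pr(x_i^{-1}>u).$$

**(C2)** For each $R>1$ there is an $\varepsilon>0$ such that, for every $i$ and $u>0$, the laws $\kappa_i(\cdot\mid x_i)$ with $x_i\in[u,Ru]$ dominate a common measure of mass $\varepsilon$.

**Theorem 1.** *Assume (C1) and (C2).*

(i) *If $S+\rho I$ is nonsingular, then the posterior is proper, $\|P\|_0<1$, and the chain is Harris ergodic and geometrically ergodic.*

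(ii) *If $S+\rho I$ is singular and $q_0$ or $q_1$ has an infinite moment of some positive order, then the chain is not geometrically ergodic.*

**Remark 1.** Condition (C1) holds for laws with compact support in $(0,\infty)$. It also holds if $\log x_i$ has a log-concave density. In that case the survival function $T$ of $\log x_i$ is log-concave, so $T(u+l)\,T(0)\le T(u)\,T(l)$ for $u,l\ge0$, and we can take $l$ large. The left tail is handled in the same way. This covers gamma, inverse gamma, beta prime and half-$t$ variables, as well as their powers and independent products.

**Remark 2.** In case (i), the Poisson equation has a solution in $L^2(\pi)$ for every centered $g\in L^2(\pi)$. Ergodic averages of $g$ therefore satisfy a CLT [Gordin and Lifšic (1978)]. By Harris ergodicity, the CLT holds from every starting point [Meyn and Tweedie (1993), Proposition 17.1.6].

Theorem 1 follows from three propositions. The first concerns the column updates with the scales held fixed.

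**Proposition 1.** *Let $A\succ0$, and let $\mu\in(0,1]$ be the smallest eigenvalue of the matrix $(a_{ij}/\sqrt{a_{ii}a_{jj}})$. There is a universal constant $C$ such that, for every $t\in(0,\infty)^{\mathcal E}$ and $f\in L^2(\pi_t)$,*

$$
\operatorname{Var}_{\pi_t}f\le Cp^{12}d^2\mu^{-4}\sum_{j=1}^p\|f-P_jf\|^2_{L^2(\pi_t)} .
$$

*Proof.* Replacing $\omega_{ij}$ by $\sqrt{a_{ii}a_{jj}}\,\omega_{ij}$ and $t_{ij}$ by $a_{ii}a_{jj}t_{ij}$, we may assume that all $a_{jj}=1$. Then $A\succeq\mu I$. Part I uses a drift condition to reduce the problem to a bounded convex set, and Part II deals with that set.

*Part I.* Define the drift functions

$$
v_j(\Omega)=1+\frac1{16p}\Big(\frac{\Delta_j}{d}+\frac n{\gamma_j}\Big).
$$

Since $E\chi_d^2=d$ and $E(1/\chi^2_{n+2})=1/n$, (2) gives

$$
P_jv_j=1+\frac1{8p}\quad\text{for all }\Omega\text{ and }t.\tag{4}
$$

We next show that these functions together control $U$, in the sense that

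$$
\sum_j\Delta_j\ge\mu U.\tag{5}
$$

Multiply row $j$ and column $j$ of $\Omega$ by $1+s$. For $s\neq-1$ this preserves positive definiteness, and it leaves $\Omega_{-j}$ unchanged. It changes $U$ by $2sg_j+s^2h_j$, where

$$
g_j=\sum_ia_{ij}\omega_{ij}+\sum_{i\ne j}\frac{\omega_{ij}^2}{t_{ij}},\qquad
h_j=\omega_{jj}+\sum_{i\ne j}\frac{\omega_{ij}^2}{t_{ij}} .
$$

Taking the infimum over $s$ gives $\Delta_j\ge g_j^2/h_j$. Moreover,

$$
\sum_jg_j=\operatorname{tr}(A\Omega)+2\sum_e\frac{\omega_e^2}{t_e}\ge\max\Big\{U,\ \mu\sum_jh_j\Big\}.
$$

By Cauchy–Schwarz, $\sum_j g_j^2/h_j\ge(\sum_j g_j)^2/\sum_j h_j\ge\mu U$, which proves (5).

If $v_j<2$ for all $j$, then $\Delta_j\le16pd$ and $1/\gamma_j\le16p/n$ for all $j$. By (5), $\Omega$ then belongs to the convex set

$$
G=\{\Omega\succ0:\ U(\Omega)\le16p^2d/\mu,\ \operatorname{tr}\Omega^{-1}\le16p^2/n\}.
$$

By (4), $1-P_jv_j/v_j$ is always at least $-1/(8p)$, and it is at least $1/2-1/(8p)$ when $v_j\ge2$. Hence $\sum_j(1-P_jv_j/v_j)\ge\frac38-\frac12 1_G$. Apply Lemma 1 to $f-c$ for each $j$, sum, and minimize over the constant $c$. This yields

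$$
\operatorname{Var}_{\pi_t}f\le3\sum_j\|f-P_jf\|^2+2\inf_c\int_G(f-c)^2\,d\pi_t .\tag{6}
$$

*Part II.* Let $z\in\mathbb R^N$, with $N=p(p+1)/2$, have coordinates $\omega_{jj}$ and $\omega_e/\min(1,\sqrt{t_e})$. On $G$ we have

$$
|z|^2\le(\operatorname{tr}\Omega)^2+U\le(U/\mu)^2+U,
$$

so $|z|\le D:=32p^2d/\mu^2$. Let $I_y$ be the cube in these coordinates with center $y$ and half-width $h=1/(128p^3)$.

Suppose that $I_y$ contains a point $\Omega_0\in G$. Every $\Omega\in I_y$ is within $2ph$ of $\Omega_0$ in operator norm, and $2ph\operatorname{tr}\Omega_0^{-1}\le1/(4n)$. Therefore $\Omega\succ0$ and

$$
1-\frac1{4n}\le\frac{|\Omega|}{|\Omega_0|}\le e^{1/(4n)} .
$$

It follows that $|\Omega|^{n/2}$ varies by a factor of at most 2 on $I_y$. The other factor in the density, $e^{-U/2}$, is a product of functions of single coordinates.

Group the coordinates into the $p$ blocks $\{\omega_{ij}:i\le j\}$. Since $P_jf$ does not depend on block $j$, Lemma 2 gives

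$$
\inf_c\int_{I_y\cap G}(f-c)^2d\pi_t\le2\sum_j\int_{I_y}(f-P_jf)^2d\pi_t .\tag{7}
$$

This is trivially true when $I_y$ misses $G$.

Now draw $z$ from the log-concave law $\pi_t(\cdot\mid G)$, and draw $y$ uniformly from $I_z$. The laws of $y$ given $z$ and given $z'$ differ in total variation by at most $\|z-z'\|_1/(2h)$. This is at most $1/2$ when $|z-z'|\le\delta:=h/p$. By Lemma 3 and (7),

$$
\begin{aligned}
\inf_c\int_G(f-c)^2d\pi_t&\le C(1+D/\delta)^2(2h)^{-N}\int\inf_c\int_{I_y\cap G}(f-c)^2d\pi_t\,dy\\
&\le2C(1+D/\delta)^2\sum_j\|f-P_jf\|^2 .
\end{aligned}
$$

Since $D/\delta=4096\,p^6d/\mu^2$, substitution in (6) completes the proof. ∎

The second proposition lets the scales move. In its proof, $c$, $C$ and the constants implicit in $\asymp$ may depend on the data and the prior, but not on $f$, $x$ or $k$.

**Proposition 2.** *Assume (C1), (C2) and $A\succ0$. Then the posterior is proper, and there is a finite $C$ such that $\operatorname{Var}_\pi f\le C\,\mathcal D(f)$ for all $f\in L^2(\pi)$, where*

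$$
\mathcal D(f)=\sum_{j=1}^p\|f-P_jf\|^2+\sum_{i\in\mathcal I}\big(\|f-P_{x_i}f\|^2+\|f-P_{\xi_i}f\|^2\big).
$$

*Proof.* *Part I: reduction to the scales.* For $b\in(0,1]^{\mathcal E}$, define the box

$$
B(b)=\{\Omega:\ 2\le\omega_{jj}\le3\text{ for all }j,\ |\omega_e|\le b_e/p\text{ for all }e\}.
$$

Its elements satisfy $I\preceq\Omega\preceq4I$. We claim that

$$
\ell(t):=\int_{\Omega\succ0}|\Omega|^{n/2}e^{-\operatorname{tr}(A\Omega)/2}\prod_e\phi(\omega_e;t_e)\,d\Omega\asymp\prod_e\max(1,t_e)^{-1/2}.\tag{8}
$$

For the lower bound, integrate over $B(b)$ with $b_e=\min(1,\sqrt{t_e})$. For the upper bound, note that $|\Omega|^{n/2}e^{-\operatorname{tr}(A\Omega)/2}\le C\exp(-c\sum_{i\le j}|\omega_{ij}|)$ on the cone, and integrate each coordinate separately. The constants depend only on $n$, $p$ and bounds on the eigenvalues of $A$. In particular $\ell$ is bounded, so the posterior is proper.

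Let $F(x)=E(f\mid x)$. Given $x$, the variables $\Omega$ and $\xi_i$, $i\in\mathcal I$, are independent. Lemma 2 and Proposition 1 therefore give $\|f-F\|^2\le C\mathcal D(f)$. Also, $\|F-P_{x_i}F\|\le\|f-P_{x_i}f\|+\|f-F\|$. It thus suffices to prove

$$
\operatorname{Var}_\pi F\le C\sum_i\|F-P_{x_i}F\|^2.\tag{9}
$$

*Part II: a partition of the scales.* Enlarging $K$ preserves (C1), so assume that $J(0)=[1/K,K]$ has prior probability at least $1/2$ for each scale. For integers $l\ge1$, put

$$
J(l)=(K^l,K^{l+1}],\qquad J(-l)=[K^{-l-1},K^{-l}).
$$

For $k\in\mathbb Z^{\mathcal I}$, let $k'$ be obtained by moving every nonzero coordinate of $k$ one step toward zero. Declaring $k'$ to be the parent of $k\ne0$ makes $\mathbb Z^{\mathcal I}$ a tree with root $0$. Define

$$
J_k=\prod_iJ(k_i),\qquad R_k=\prod_i\big(J(k_i)\cup J(k_i')\big),\qquad w(k)=\prod_eK^{-(k_0+k_e)_+/2}.
$$

The cells $J_k$ partition the space of scales, $R_k\supset J_k\cup J_{k'}$, and no point lies in more than $3^{|\mathcal I|}$ of the sets $R_k$. We need three facts.

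**(F1)** *On $R_k$, the posterior density of $x$ with respect to its prior is $\asymp w(k)$.* This follows from (8), because $t_e\asymp K^{k_0+k_e}$ on $R_k$.

**(F2)** *$w(k')\ge w(k)$.* If $k_0$ and $k_e$ have strictly opposite signs, their sum is unchanged. If both are nonnegative, it does not increase. If both are nonpositive, it remains nonpositive.

**(F3)** *There are probability measures $\nu_k$ and an $\varepsilon>0$, not depending on $k$, such that the law of $(\Omega,\xi)$ given $x$ dominates $\varepsilon\nu_k$ for all $x\in R_k$.* For $\xi$, this is (C2). For $\Omega$, take $b_e=\min(1,K^{(k_0+k_e)/2})$. By (8), the density of $\pi_t$ on $B(b)$ is at least

$$
c\prod_et_e^{-1/2}\max(1,t_e)^{1/2}\asymp1/\operatorname{vol}B(b).
$$

*Part III: proof of (9).* Put $W_k=\inf_c\int_{R_k}(F-c)^2d\pi$. By (F1) and Lemma 2,

$$
W_k\le C\sum_i\inf_g\int_{R_k}\big(F(x)-g(x_{-i})\big)^2\pi(dx).
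$$

The function $P_{x_i}F$ depends only on $(x_{-i},\Omega,\xi)$. For each fixed $(\Omega,\xi)$, it is an admissible $g$ in the $i$th infimum. Integrating over $\nu_k$ and using (F3) bounds that infimum by $\varepsilon^{-1}E[(F-P_{x_i}F)^2;\,x\in R_k]$. The bounded overlap of the $R_k$ now gives

$$
\sum_kW_k\le C\sum_i\|F-P_{x_i}F\|^2.\tag{10}
$$

Write $\pi_k=\pi(x\in J_k)$, and write $l\succeq k$ if $l$ is $k$ or a descendant of $k$. In that case $l_i\ge k_i$ whenever $k_i>0$, and $l_i\le k_i$ whenever $k_i<0$. By (C1) and the choice of $J(0)$, the prior mass of $\bigcup_{l\succeq k}J_l$ is at most $2^{|\mathcal I|}$ times that of $J_k$. By (F2), $w(l)\le w(k)$ for all such $l$. Hence (F1) implies

$$
\sum_{l\succeq k}\pi_l\le C\pi_k .\tag{11}
$$

In particular, $\pi_k\le C\pi_{k'}$. The cells of positive mass therefore form a subtree, and we discard the others.

Let $F_k$ be the posterior mean of $F$ on $J_k$, and let $c_k$ attain the infimum defining $W_k$. By Jensen's inequality, both $\pi_k(F_k-c_k)^2$ and $\pi_{k'}(F_{k'}-c_k)^2$ are at most $W_k$. Consequently,

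$$
\pi_k(F_k-F_{k'})^2\le CW_k.\tag{12}
$$

Put $u_k=F_k-F_0$. Sum the inequality $u_k^2-u_{k'}^2\le2|u_k||u_k-u_{k'}|$ along the path from each $l$ to the root. By (11),

$$
\sum_l\pi_lu_l^2\le2C\sum_k\pi_k|u_k|\,|F_k-F_{k'}| .
$$

The left side is finite because $F\in L^2(\pi)$. Cauchy–Schwarz and (12) give $\sum_l\pi_lu_l^2\le C\sum_kW_k$. Finally,

$$
\operatorname{Var}_\pi F\le\sum_k\int_{J_k}(F-F_k)^2d\pi+\sum_k\pi_ku_k^2\le C\sum_kW_k,
$$

and (9) follows from (10). ∎

The third proposition shows that the chain explores large values of $\Omega$ slowly. It is in the spirit of the necessary conditions of Jarner and Tweedie (2003) for chains of random walk type.

**Proposition 3.** *Suppose that the posterior is proper, and fix $j$. Let $\nu$ have a bounded density with respect to $\pi$ and be supported on $\{\omega_{jj}\le r^2\}$. Then there are $c,C>0$ such that, for all $m\geq 1$,*

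$$
\|\nu P^m-\pi\|_{\rm TV}\ge\pi\big(\sqrt{\omega_{jj}}>r+m^{3/2}\big)-Cme^{-cm}.\tag{13}
$$

*Consequently, if the chain is geometrically ergodic, then $\omega_{jj}$ has finite posterior moments of all positive orders.*

*Proof.* Only the update of column $j$ changes $\omega_{jj}$, and $\sqrt{\omega_{jj}}$ is the Euclidean norm of the vector $(\Omega_{-j}^{-1/2}\beta_j,\sqrt{\gamma_j})$. In the stationary chain, the old and new values of $(\beta_j,\gamma_j)$ are conditionally independent draws from (2).

Since $Q_j^{-1}\preceq\Omega_{-j}/a_{jj}$, the conditional covariance of $\Omega_{-j}^{-1/2}\beta_j$ is at most $I/s_{jj}$. The squared increment of $\sqrt{\omega_{jj}}$ is therefore stochastically bounded by $(2\chi^2_{p-1}+\chi^2_{2n+4})/s_{jj}$, with independent summands.

It follows that, in stationarity, the probability that one of the first $m$ increments exceeds $\sqrt m$ is at most $Cme^{-cm}$. Starting from $\nu$ multiplies this bound by at most $\sup d\nu/d\pi$. Outside this event, $\sqrt{\omega_{jj}}\le r+m^{3/2}$ after $m$ sweeps. This proves (13).

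If the chain is geometrically ergodic, let $\nu$ be $\pi$ conditioned on a set of positive mass on which $M$ and $\omega_{jj}$ are bounded. Then (13) shows that $\pi(\sqrt{\omega_{jj}}>r+m^{3/2})$ decays exponentially in $m$, so all moments are finite. ∎

*Proof of Theorem 1.* (i) If a block contains $x_i$, its projection $\Pi$ satisfies $\|f-\Pi f\|\ge\|f-P_{x_i}f\|$, and likewise for $\xi_i$. Proposition 2 and Lemma 4 therefore give $\|P\|_0<1$.

By (3), $P(z,\cdot)$ has a density in $L^1(\pi)$. Approximating it by densities in $L^2(\pi)$ shows that $P^m(z,\cdot)\to\pi$ in total variation for every $z$. The chain is thus Harris ergodic. An irreducible aperiodic chain with $\|P\|_0<1$ is geometrically ergodic, whether or not it is reversible [Roberts and Tweedie (2001), Kontoyiannis and Meyn (2012)].

(ii) We may assume that the posterior is proper. Here $\rho=0$, and $Sv=0$ for some unit vector $v$.

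Because a moment is infinite, there is an $\alpha>0$ such that one of $q_0,q_1$ gives $(u,\infty)$ mass at least $u^{-\alpha}$ along a sequence $u\to\infty$. By (C1), at least half of that mass lies in $(u,Ku]$. Taking $K$ large, the other law gives $[1/K,K]$ mass at least $1/2$. So, with prior probability at least $cu^{-\alpha|\mathcal E|}$, every $t_e$ lies in $[u/K,K^2u]$.

For such $t$, consider $\Omega=\sqrt u\,vv^T+\Omega_1$ with $\Omega_1\in B(1,\dots,1)$. These matrices satisfy $|\Omega|\ge1$, $\operatorname{tr}(S\Omega)\le4\operatorname{tr}S$ and $\phi(\omega_e;t_e)\ge cu^{-1/2}$. Choose $j$ with $v_j\ne0$. Along the sequence,

$$
\pi\big(\omega_{jj}>v_j^2\sqrt u\big)\ge cu^{-(\alpha+1/2)|\mathcal E|}.\tag{14}
$$

Hence some posterior moment of $\omega_{jj}$ is infinite, and Proposition 3 applies. ∎

*Proof of Corollary 1(a).* In each case $\rho>0$, $\tau=1$, and the sampler draws $t$ from its conditional law given $\Omega$, so no auxiliary variable need be kept in the state. The local scale is exponential, or an exponential divided by the square of an independent gamma variable, or two-valued. Remark 1 gives (C1), and Theorem 1(i) applies. ∎

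## 4. An application of the main result

The graphical horseshoe sampler uses the auxiliary variables of Makalic and Schmidt (2016). After each column it updates the local scales of that column and their auxiliary variables. It ends the sweep by updating $\tau$ and $\xi_0$. This is a sweep in the sense of Section 2.

*Proof of Corollary 1(b).* The density of $\log x_i$ is proportional to $e^{u/2}/(1+e^u)$, which is log-concave. So (C1) holds. The auxiliary density is

$$
\kappa_i(\xi\mid x_i)=b\,\xi^{-2}e^{-b/\xi},\qquad b=1+1/x_i .
$$

For $x_i\in[u,Ru]$, the value of $b$ lies between $(1+1/u)/R$ and $1+1/u$. Hence $\kappa_i(\cdot\mid x_i)\ge R^{-1}\kappa_i(\cdot\mid u)$, which gives (C2). The scales have infinite means, so both parts of Theorem 1 apply. ∎

For the horseshoe with singular $S$ and a proper posterior, (14) holds for all large $u$. By (13), the distance to stationarity from any $\nu$ as in Proposition 3 is then eventually bounded below by a fixed power of $1/m$. The next result shows that this situation does occur.

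**Proposition 4.** *Let $\rho=0$ and $n<p$, and suppose that every $n$ columns of $Y$ are linearly independent. If $p(p+3)<2n(n+1)$, then the posterior is proper for all $q_0$ and $q_1$.*

*Proof.* It suffices to bound the integral $\ell(t)$ in (8) uniformly in $t$. Any region $\{\operatorname{tr}\Omega\le R_0\}$ contributes a bounded amount. Divide the rest of the cone into shells $R\le\operatorname{tr}\Omega<2R$ with $R$ a power of 2, and fix a small $\epsilon>0$. The part of a shell on which $\operatorname{tr}(S\Omega)>R^\epsilon$ contributes at most $(2R)^{np/2+p}e^{-R^\epsilon/2}$, which is summable.

Let $k=p-n$, and let $H$ be the projection onto the null space of $S$. On the remaining part of the shell, $(I-H)\Omega(I-H)$ has norm at most $CR^\epsilon$. Positive definiteness then gives

$$
|\Omega|\le CR^{k+n\epsilon},\qquad \|\Omega-H\Omega H\|\le C\eta,\qquad \eta=R^{(1+\epsilon)/2}.
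$$

This part is therefore covered by $C(R/\eta)^{k(k+1)/2}$ cubes of side $C\eta$, whose centers $\Omega_0$ are symmetric, satisfy $Y\Omega_0=0$, and have norm $\asymp R$.

Every nonzero column of such an $\Omega_0$ has at least $n+1$ nonzero entries. By symmetry there are at least $n+1$ nonzero columns, and hence at least $n(n+1)/2$ nonzero entries above the diagonal. By compactness of the unit sphere, that many entries have magnitude at least $cR$.

Now integrate over one cube. Since $\phi(\omega;t)\le1/|\omega|$, each of these large entries contributes at most $C\eta/R$. Every other off-diagonal entry contributes at most 1, and each diagonal entry at most $C\eta$. The total for this part of the shell is at most

$$
CR^{(k+n\epsilon)n/2}\,\eta^p\,(\eta/R)^{\{n(n+1)-k(k+1)\}/2}.
$$

At $\epsilon=0$, the exponent of $R$ is $\{p(p+3)-2n(n+1)\}/4<0$. The bound is therefore summable for small $\epsilon$. ∎

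For example, when $n=100$ and $101\le p\le140$, the graphical horseshoe posterior is almost surely proper, but its sampler is not geometrically ergodic.

## 5. Specializing to the graphical lasso

Suppose first that the penalty $\rho$ is fixed. A sweep consists of the $p$ column updates and one draw of $t$ given $\Omega$. The marginal posterior of $\Omega$ is log-concave, so we can replace Proposition 2 by a quantitative argument.

**Theorem 2.** *Let $a=1+\max_js_{jj}/\rho$. There are universal constants $c,C>0$ such that, for all $n$, $p$, $S$ and $\rho>0$,*

$$
\|P\|_0\le1-\frac{c}{p^{18}d^4a^4}.
$$

*Start the chain by drawing $a\rho\,\Omega$ uniformly from $B(1,\dots,1)$ and then drawing $t$ given $\Omega$. For $\epsilon\in(0,1)$, the chain is within $\epsilon$ of $\pi$ in total variation after $Cp^{19}d^5a^4\log(da/\epsilon)$ sweeps.*

*Proof.* All constants in this proof are universal. Replacing $(\Omega,t,S)$ by $(\rho\Omega,\rho^2t,S/\rho)$, we may take $\rho=1$. Then $A\succeq I$ and $a_{jj}\le a$, so $\mu\ge1/a$.

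The marginal density of $\Omega$ is proportional to $|\Omega|^{n/2}e^{-L(\Omega)}$, where

$$
L(\Omega)=\tfrac12\operatorname{tr}(A\Omega)+\sum_e|\omega_e|\ \ge\ \tfrac12\sum_{i\le j}|\omega_{ij}| .
$$

Since $L$ is homogeneous of degree one, $L(\Omega)$ has a gamma distribution with shape $N+np/2=pd/2$ and rate 1. The vector $(\omega_{ij})_{i\le j}$ thus has expected Euclidean norm at most $pd$.

Given $\Omega$, the $t_e$ are independent, with densities

$$
(2\pi t)^{-1/2}\exp\{|\omega_e|-\omega_e^2/(2t)-t/2\}.
$$

The Hellinger affinity between the densities for the values $\omega$ and $\omega'$ is

$$
\exp\Big\{\tfrac12(|\omega|+|\omega'|)-\sqrt{(\omega^2+\omega'^2)/2}\Big\}\ge e^{-|\omega-\omega'|/2}.
$$

The laws of $t$ given $\Omega$ and given $\Omega'$ therefore differ in total variation by at most $(\sum_e|\omega_e-\omega_e'|)^{1/2}$. Lemma 3 with $\delta=1/(4p)$ gives

$$
\operatorname{Var}g(\Omega)\le Cp^4d^2\,E\operatorname{Var}(g(\Omega)\mid t).
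$$

For $f\in L^2(\pi)$, apply this to $g=E(f\mid\Omega)$. We have $\operatorname{Var}f=\|f-g\|^2+\operatorname{Var}g$ and $E\operatorname{Var}(g\mid t)\le2\|f-g\|^2+2E\operatorname{Var}(f\mid t)$. Proposition 1 now gives

$$
\operatorname{Var}_\pi f\le Cp^{16}d^4a^4\Big(\|f-g\|^2+\sum_j\|f-P_jf\|^2\Big).
$$

Lemma 4, with $p+1$ projections, proves the first assertion.

By Hadamard's inequality and the lower bound on $L$, the integral of $|\Omega|^{n/2}e^{-L}$ is at most $e^{Cpd\log d}$. The starting box has volume $a^{-N}(2/p)^{|\mathcal E|}$, and on it $|\Omega|^{n/2}e^{-L}\ge a^{-np/2}e^{-3p}$. The initial law $\nu$ therefore satisfies $d\nu/d\pi\le e^{Cpd\log(da)}$. The second assertion follows from

$$
\|\nu P^m-\pi\|_{\rm TV}\le(\sup d\nu/d\pi)^{1/2}\,\|P\|_0^m .\qquad∎
$$

Now give $\rho$ a gamma prior with shape $r>0$ and rate $s>0$. The sampler draws $(\rho,t)$ jointly given $\Omega$. Put $\tau=\rho^{-2}$ and $\lambda_e=\rho^2t_e$, so that $q_1$ is exponential with rate $1/2$. The posterior is (1), with $A=S+\rho I$, multiplied by the factor $\rho^p$ from the exponential priors on the diagonal.

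*Proof of Corollary 1(c).* Suppose that $S\succ0$. The constant $\mu$ for $S+\rho I$ is at least that for $S$, so Proposition 1 holds uniformly in $(\rho,t)$.

Substitute $\tilde\Omega=(1+\rho)\Omega$. This replaces $A$ by $(S+\rho I)/(1+\rho)$, whose eigenvalues stay in a compact subset of $(0,\infty)$. It replaces $t_e$ by $\tilde t_e=(1+\sqrt\tau)^2\lambda_e$. By (8), the posterior density of $x$ with respect to $q_0\otimes\bigotimes_e q_1$ is

$$
\asymp\rho^p(1+\rho)^{-p-np/2}\prod_e\max(1,\tilde t_e)^{-1/2}.
$$

Absorb the factor $\rho^p(1+\rho)^{-p-np/2}$ into $q_0$ and renormalize. The resulting density of $\log\tau$ is log-concave, so (C1) holds.

On $R_k$ we have $\tilde t_e\asymp K^{(k_0)_++k_e}$. Hence (F1) and (F2) hold with $(k_0)_+$ in place of $k_0$ in $w(k)$. For (F3), make the same replacement in $b_e$, and divide the box $B(b)$ by the value of $1+\rho$ at any fixed point of $R_k$. The density bound persists because $1+\rho$ varies by a bounded factor on $R_k$. The rest of the proofs of Proposition 2 and Theorem 1(i) is unchanged.

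Suppose instead that $Sv=0$ for a unit vector $v$. The marginal prior density of $\Omega$ is proportional to

$$
\Big(s+\tfrac12\operatorname{tr}\Omega+\sum_e|\omega_e|\Big)^{-r-N}.
$$

Integrating the posterior over $Rvv^T+B(1,\dots,1)$ gives $\pi(\operatorname{tr}\Omega>R)\ge cR^{-r-N}$ for $R\ge1$. Proposition 3 used only (2) and $a_{jj}\ge s_{jj}$, so it applies and rules out geometric ergodicity. ∎

## 6. Discussion

The dichotomy in Theorem 1 has a simple explanation. When $S$ is singular, the likelihood does not decay as $\Omega$ grows along the null space of $S$, so a heavy-tailed prior produces a heavy-tailed posterior. A column update moves $\sqrt{\omega_{jj}}$ by an amount of order one, which is too slow to cross such a tail at a geometric rate. Any fixed $\rho>0$ removes the problem. This changes the prior, but the only change to the algorithm is to replace $s_{jj}$ by $s_{jj}+\rho$.

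Several questions remain open. The exponents in Theorem 2 have not been optimized, and the bound is too large to guide run lengths. The constant in Proposition 2 is not shown to be polynomial in $p$, so we make no claim of rapid mixing for the horseshoe. Theorem 1 does not cover the case in which $A$ is singular and all scales have finite moments of every order. Finally, the failure of geometric ergodicity does not by itself exclude a CLT. It would be useful to find the exact rate of the graphical horseshoe sampler when $p>n$, and the exact condition for its posterior to be proper.

## Appendix: Preliminary results

The four lemmas below are known in substance. We include short proofs in the forms used above.

The first converts a drift condition into a variance bound; compare Bakry, Barthe, Cattiaux and Guillin (2008) and Taghvaei and Mehta (2022).

**Lemma 1.** *Let $\Pi$ be a Gibbs update for a probability measure $\nu$, and let $v\ge1$ with $\Pi v$ bounded. For $f\in L^2(\nu)$,*
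$$\|f-\Pi f\|^2\ge\int f^2(1-\Pi v/v)\,d\nu.$$

*Proof.* Integrate
$$2f(z)f(z')\le f(z)^2\,\frac{v(z')}{v(z)}+f(z')^2\,\frac{v(z)}{v(z')}$$
against the symmetric measure $\nu(dz)\Pi(z,dz')$. Then use $\|f-\Pi f\|^2=\|f\|^2-\langle f,\Pi f\rangle$. ∎

**Lemma 2.** *Let $\nu_0$ be a finite product measure, and suppose that $\nu_0\le\nu\le R\nu_0$. Then*
$$\inf_c\int(f-c)^2d\nu\le R\sum_i\inf_g\int\big(f(z)-g(z_{-i})\big)^2d\nu.$$

*Proof.* For $\nu=\nu_0$ and $R=1$, this is the Efron–Stein inequality. In general, bound the left side using $\nu\le R\nu_0$ and the right side using $\nu_0\le\nu$. ∎

The third lemma is the overlap argument of Lovász (1999). It uses the following isoperimetric inequality [Kannan, Lovász and Simonovits (1995), Bobkov (1999)]. Let $\nu$ be a log-concave probability measure on $\mathbb R^N$ with $\int|z|\,d\nu\le D$. If $E_1,E_2,E_3$ partition its support, and $E_1$ and $E_2$ are at distance at least $\delta$, then

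$$
\nu(E_3)\ge c\,(\delta/D)\min\{\nu(E_1),\nu(E_2)\},\tag{15}
$$

where $c>0$ is universal.

**Lemma 3.** *Let $z$ have such a law $\nu$. Suppose that the conditional laws of a random variable $y$ given $z$ and given $z'$ are within $1/2$ in total variation whenever $|z-z'|\le\delta$. Then, for a universal $C$,*
$$\operatorname{Var}f(z)\le C(1+D/\delta)^2\,E\operatorname{Var}(f(z)\mid y).$$

*Proof.* Let $T$ be the reversible kernel that draws $y$ given $z$ and then $z$ given $y$. Its Dirichlet form is $E\operatorname{Var}(f\mid y)$. For a set $H$ with $\nu(H)\le1/2$, put

$$
E_1=\{z\in H:T(z,H^c)<1/4\},\qquad E_2=\{z\notin H:T(z,H)<1/4\},
$$

and let $E_3$ be the rest of the support. The overlap assumption forces $E_1$ and $E_2$ to be at distance at least $\delta$. Reversibility gives $\int_HT(z,H^c)\,d\nu\ge\nu(E_3)/8$.

If $E_1$ or $E_2$ has mass below $\nu(H)/2$, then $\nu(E_3)\ge\nu(H)/2$. Otherwise (15) gives $\nu(E_3)\ge c\delta\nu(H)/(2D)$. The conductance is thus at least a universal multiple of $\min(1,\delta/D)$. The spectral gap of a reversible chain is at least a universal multiple of the squared conductance [Lawler and Sokal (1988)]. ∎

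The last lemma passes from individual updates to a sweep; compare Chlebicka, Łatuszyński and Miasojedow (2025).

**Lemma 4.** *Let $\Pi_1,\dots,\Pi_L$ be Gibbs updates such that $\operatorname{Var}f\le\Lambda\sum_l\|f-\Pi_lf\|^2$ for all $f$. Their product $P$, in any order, satisfies $\|P\|_0^2\le1-1/(\Lambda L^2)$.*

*Proof.* Label the updates in the order in which they act on functions. Let $f_0=f$ have mean zero, and put $f_l=\Pi_lf_{l-1}$. By Pythagoras,

$$
\sigma:=\|f\|^2-\|f_L\|^2=\sum_l\|f_{l-1}-f_l\|^2.
$$

Since $f_l$ is in the range of $\Pi_l$, we have $\|f-\Pi_lf\|^2\le\|f-f_l\|^2\le L\sigma$. Hence $\|f\|^2\le\Lambda L^2\sigma$. ∎
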